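\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmmono}{Theorem \ref{thm:mono}}
\newtheorem*{thmmink}{Theorem \ref{thm:mink}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{On the Costa--Cover problem for parallel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp comparison theorem for the parallel sets of any bounded set of finite perimeter, under nonnegative Ricci curvature or for any convex gauge on $\R^n$. It shows that the scale invariant $L^p$ norm of the variational mean curvature is nonincreasing along the parallel sets of every compact set when $p\geq n$, and this fails for every $p<n$. The case $p=1$ is the disproved conjecture of Costa and Cover. We also obtain a sharp form of Minkowski's quadratic inequality which needs no convexity.
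\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$ with $\Ric\geq0$, and write $|E|$ and $P(E)$ for volume and perimeter. The parallel sets of a nonempty compact set $A$ are
\[ A(t)=\{y\in M\,|\,d(A,y)<t\}. \]
If $A\subset\R^n$ is convex, then $|A(t)|^{1/n}$ is concave by the Brunn--Minkowski inequality. The infinitesimal form of this fact is Minkowski's quadratic inequality
\begin{equation}\label{eq:mink}
\int_{\partial\Omega}H\leq\frac{n-1}{n}\,\frac{P(\Omega)^2}{|\Omega|}
\end{equation}
for smooth convex domains, where $H$ is the sum of the principal curvatures. Reilly~\cite{Rei80} extended (\ref{eq:mink}) to convex domains in $M$; see \cite{Xia16}, \cite{KM18} for further versions. By analogy with the concavity of entropy power~\cite{Cos85}, Costa and Cover~\cite{CC84} proposed that convexity is not needed.

\begin{conj}[Costa--Cover]\label{conj:CC}
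For every compact $A\subset\R^n$ the function $|A(t)|^{1/n}$ is concave.
\end{conj}

\noindent By the coarea formula, this says that the isoperimetric ratio of $A(t)$ does not increase. Fradelizi and Marsiglietti~\cite{FM14} proved the conjecture for connected planar sets, but showed that it is false in general, and for $n\geq3$ even for connected sets (see also \cite{Mar13}). This leaves the problem of finding what does decrease along the parallel sets of an arbitrary set, and what replaces (\ref{eq:mink}). The classical general estimates do not settle it. Kneser's inequality~\cite{Kne51} compares $A(t)$ with balls of radius $t$ whatever $A$ is, and the Heintze--Karcher inequality~\cite{HK78} depends on the pointwise mean curvature of a smooth boundary. The nonconvex Minkowski inequalities of \cite{AFM22}, \cite{FM26} bound the total mean curvature from below, which is a different question.

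In this paper we give an answer in terms of the variational mean curvature of Barozzi, Gonzalez and Tamanini \cite{BGT87}, \cite{Bar94}. This is a canonical function $h_\Omega\geq0$ on any bounded set $\Omega$ of finite perimeter, whose integral is $P(\Omega)$. On a Euclidean ball of radius $r$ it equals $n/r$. We recall the definition in Section~\ref{sec:back}. Our main result compares $\Omega$ with a disjoint family of balls on which the curvature has the same distribution. We write $\Omega_t$ for the $t$-neighborhood of the support of $\Omega$.

\begin{thmmain}
Let $\Omega\subset M$ be a bounded set of positive volume and finite perimeter, and let $t>0$. Then $\Omega_t$ has finite perimeter, and for every convex nondecreasing $\phi:[0,\infty)\to[0,\infty)$ we have
\[
\int_{\Omega_t}\phi(h_{\Omega_t})\leq
\int_\Omega\phi\left(\frac{h_\Omega}{1+th_\Omega/n}\right)\left(1+\frac{th_\Omega}{n}\right)^n .
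\]
\end{thmmain}

\noindent Equality holds for all $\phi$ if $\Omega$ is a finite union of Euclidean balls of arbitrary radii, for as long as they stay apart. Taking $\phi=1$ and $\phi(x)=x$ gives sharp bounds for the volume and perimeter of $\Omega_t$. In particular we get the reverse Brunn--Minkowski inequality
\begin{equation}\label{eq:rbm}
|\Omega_t|^{1/n}\leq|\Omega|^{1/n}+\frac tn\,\Vert h_\Omega\Vert_{L^n}.
\end{equation}

To relate this to Conjecture~\ref{conj:CC}, we introduce the scale invariant quantities
\[ Q_p(\Omega)=|\Omega|^{\frac1n-\frac1p}\,\Vert h_\Omega\Vert_{L^p},\qquad 1\leq p<\infty. \]
They are nondecreasing in $p$, and $Q_1$ is the isoperimetric ratio, so the conjecture is the monotonicity of $Q_1$. In Section~\ref{sec:mono} we find all exponents for which it becomes true.

\begin{thmmono}
If $p\geq n$, then $Q_p(A(t))$ is finite and nonincreasing in $t>0$ for every nonempty compact $A\subset M$. If $1\leq p<n$, this fails already in $\R^n$.
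\end{thmmono}

We call $\Omega$ self-Cheeger if it minimizes $P(E)/|E|$ among its own subsets. Then $h_\Omega$ is constant, and all the $Q_p(\Omega)$ agree. The Cheeger sets of any bounded domain are of this kind, and they can be far from convex. In Section~\ref{sec:smooth} we deduce the following.

\begin{thmmink}
Every bounded open set $\Omega\subset M$ with smooth nonempty boundary satisfies
\[ \int_{\partial\Omega}H\leq\frac{n-1}{n}\int_\Omega h_\Omega^2. \]
In particular (\ref{eq:mink}) holds if $\Omega$ is self-Cheeger. In that case equality holds if and only if $\Omega$ is isometric to a disjoint union of Euclidean balls of the same radius.
\end{thmmink}

\noindent Thus the failure of (\ref{eq:mink}) is always bounded by the variance of $h_\Omega$, with the best constant. Convex domains need not be self-Cheeger, so this result does not contain Reilly's. For a smooth Euclidean domain which is its own unique Cheeger set, (\ref{eq:mink}) can also be extracted from the Brunn--Minkowski inequality for the $p$-Laplacian~\cite{WX11} as $p\to1$, together with the shape derivative in \cite{PS15}. To our knowledge the three theorems are otherwise new, even in $\R^n$. In Section~\ref{sec:gauge} we extend the first two to Minkowski sums with any convex body.

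The proof transports the volume of $\Omega_t$ into $\Omega$ over distances at most $t$, compressing it as little as possible. We then use the concavity of Jacobians~\cite{CMS01} once at each end of the transport. Choosing the least compression is a continuous form of Fujishige's minimum norm base~\cite{Fuj80}, and it plays the role that subsets of least magnification play in Pl\"unnecke's inequality (see Petridis~\cite{Pet12}).

\section{Background}\label{sec:back}
For a Borel set $E$, let $\spt E$ be the support of the measure $\vol|_E$, and put
\[ E_t=\{y\,|\,d(\spt E,y)<t\}=\{y\,|\,|E\cap B(y,t)|>0\}. \]
The distance from the empty set is $+\infty$. If $E$ is open, then $E_t$ is its usual $t$-neighborhood. We write $P(E;\cdot)$ for the perimeter measure. We use the standard facts on $BV$ functions~\cite{AFP00}, in particular compactness, lower semicontinuity, and the inequality
\begin{equation}\label{eq:sub}
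P(E\cup F)+P(E\cap F)\leq P(E)+P(F).
\end{equation}

Let $\Omega$ be bounded, with positive volume and finite perimeter. For each rational $\lambda>0$ choose a minimizer $\Omega^\lambda$ of $P(E)-\lambda|E|$ among $E\subset\Omega$, and put $\Omega^0=\emptyset$. If $\lambda<\mu$, compare $\Omega^\lambda$ with $\Omega^\lambda\cap\Omega^\mu$ and $\Omega^\mu$ with $\Omega^\lambda\cup\Omega^\mu$. By (\ref{eq:sub}) this gives $(\mu-\lambda)|\Omega^\lambda\setminus\Omega^\mu|\leq0$, so after changes on null sets the family is increasing. Comparison with $\Omega$ gives
\begin{equation}\label{eq:exhaust}
P(\Omega^\mu)+\mu|\Omega\setminus\Omega^\mu|\leq P(\Omega),
\end{equation}
so the family exhausts almost all of $\Omega$. The variational mean curvature is
\[ h_\Omega(x)=\inf\{\lambda\,|\,x\in\Omega^\lambda\}. \]
In $\R^n$ the next lemma goes back to \cite{BGT87}, \cite{Bar94}. We include the proof since we need it in other settings.

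\begin{lemma}\label{lem:h}
We have $\int_\Omega h_\Omega=P(\Omega)$, and for all $\lambda\geq0$
\begin{equation}\label{eq:legendre}
\int_\Omega(h_\Omega-\lambda)_+=\sup_{E\subset\Omega}\big\{P(\Omega)-P(E)-\lambda|\Omega\setminus E|\big\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $E\subset\Omega$ have finite perimeter, and let $\lambda<\mu$ be rational. By (\ref{eq:sub}) and the minimality of $\Omega^\mu$,
\[
P(E\cup\Omega^\mu)-P(E\cup\Omega^\lambda)\leq P(\Omega^\mu)-P\big((E\cup\Omega^\lambda)\cap\Omega^\mu\big)\leq\mu\,|\Omega^\mu\setminus(E\cup\Omega^\lambda)|.
\]
The minimality of $\Omega^\lambda$ gives $P(\Omega^\mu)-P(\Omega^\lambda)\geq\lambda|\Omega^\mu\setminus\Omega^\lambda|$. On $\Omega^\mu\setminus\Omega^\lambda$ we have $\lambda\leq h_\Omega\leq\mu$, so summing over finer and finer partitions of $[0,\mu]$ we get
\[
P(E\cup\Omega^\mu)-P(E)\leq\int_{\Omega^\mu\setminus E}h_\Omega,\qquad P(\Omega^\mu)\geq\int_{\Omega^\mu}h_\Omega .
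\]
The choice $E=\emptyset$ shows that the second inequality is an equality. Now let $\mu\to\infty$, using (\ref{eq:exhaust}) and lower semicontinuity. We find $\int_\Omega h_\Omega=P(\Omega)$ and $P(\Omega)-P(E)\leq\int_{\Omega\setminus E}h_\Omega$. Hence the left side of (\ref{eq:legendre}) is at least the right side. For rational $\lambda$ the set $E=\Omega^\lambda$ gives equality, and both sides are continuous in $\lambda$.
\end{proof}

If $P(E)\geq a|E|$ for all $E\subset\Omega$, then $\Omega^\lambda$ is null for $\lambda<a$, and so $h_\Omega\geq a$. Hence $h_\Omega=P(\Omega)/|\Omega|$ on a self-Cheeger set. In the same way, on a finite union of Euclidean balls with disjoint closures, $h_\Omega=n/r$ on each ball of radius $r$.

Every convex nondecreasing $\phi$ on $[0,\infty)$ can be written as
\begin{equation}\label{eq:convex}
\phi(x)=\phi(0)+\int_{[0,\infty)}(x-\lambda)_+\,d\nu(\lambda)
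\end{equation}
with a measure $\nu\geq0$. So it will be enough to compare integrals like those in (\ref{eq:legendre}).

The curvature assumption enters the main argument only through the following result. For $m=2$ it is due to Cordero-Erausquin, McCann and Schmuckenschl\"ager~\cite{CMS01}. For other exponents see Kell~\cite{Kel17} and also \cite{ACCMS21}.

\begin{prop}\label{prop:interp}
Let $\mu_0=\rho_0\vol$ and $\mu_1=\rho_1\vol$ be compactly supported measures on $M$ of the same finite mass, and let $2\leq m<\infty$. There is a Borel family of constant speed minimizing geodesics $\sigma\mapsto T_\sigma(x)$, $\sigma\in[0,1]$, with $T_0(x)=x$ and with the following properties. The map $T_1$ pushes $\mu_0$ to $\mu_1$ and minimizes $\int d^m$ among all couplings. For each $\sigma$ the measure $(T_\sigma)_\#\mu_0$ has a density $\rho_\sigma$, and for $\mu_0$-almost every $x$
\begin{equation}\label{eq:interp}
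\rho_\sigma(T_\sigma x)^{-1/n}\geq(1-\sigma)\rho_0(x)^{-1/n}+\sigma\rho_1(T_1x)^{-1/n}.
\end{equation}
\end{prop}

We call a coupling $t$-short if it is concentrated on $\{(x,y)\,|\,d(x,y)\leq t\}$.

\begin{lemma}\label{lem:short}
Suppose in addition that $\mu_0,\mu_1$ have a $t$-short coupling, and that $\rho_0\geq1$ on $D=\{\rho_0>0\}$. Let $\eps>0$. For large $m$ there is a Borel set $G\subset D$ with $|D\setminus G|\leq\eps$ on which the geodesics have speed at most $t+\eps$. Moreover, if $g$ is any Borel function with $0\leq g\leq(\rho_0/\rho_1\circ T_1)^{1/n}$ on $D$, then
\begin{equation}\label{eq:push}
(T_\sigma)_\#\big(j_\sigma\vol|_D\big)\leq\vol,\qquad\text{where }j_\sigma=(1-\sigma+\sigma g)^n .
\end{equation}
\end{lemma}
\begin{proof}
By optimality $\int d(x,T_1x)^m\,d\mu_0\leq t^m\mu_0(M)$. So the part of $D$ where the speed exceeds $t+\eps$ has volume at most $(t/(t+\eps))^m\mu_0(M)$, which tends to zero. By (\ref{eq:interp}) we have $j_\sigma\leq\rho_0/\rho_\sigma\circ T_\sigma$. Hence for any Borel set $Z$
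\[
\int_Dj_\sigma\,\mathbf 1_Z\circ T_\sigma\leq\int_Z\frac1{\rho_\sigma}\,d\big((T_\sigma)_\#\mu_0\big)\leq|Z| .\qedhere
\]
\end{proof}

Finally we need to bound the mass which crosses the boundary of a set. This is a local form of the estimate behind the definition of $BV$ by test plans~\cite{AD14}.

\begin{lemma}\label{lem:cross}
Suppose that the geodesics $T_\sigma(x)$, $x\in G$, have speed at most $v$. Let $j\geq0$ be a function on $G$, let $C_\sigma$ be a decreasing family of closed sets, and assume that
\[ (T_\sigma)_\#(j\,\vol|_G)\leq\kappa\,\vol|_{C_\sigma}\qquad\text{for }0\leq\sigma\leq\tau. \]
Then for every bounded set $U$ of finite perimeter
\[
\int_Gj\,\big|\mathbf 1_U-\mathbf 1_U\circ T_\tau\big|\leq\kappa v\int_0^\tau P(U;C_\sigma)\,d\sigma .
\]
\end{lemma}
\begin{proof}
Choose $f_k\in C_c^\infty(M)$ with $f_k\to\mathbf 1_U$ in $L^1$ and $\int|\nabla f_k|\to P(U)$. Integration along the geodesics gives
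\[
\int_Gj\,|f_k-f_k\circ T_\tau|\leq v\int_0^\tau\!\!\int_Gj\,|\nabla f_k|\circ T_\sigma\,d\sigma\leq\kappa v\int_0^\tau\!\!\int_{C_\sigma}|\nabla f_k|\,d\sigma .
\]
The left side converges, by the assumption for $\sigma=0$ and $\sigma=\tau$. Lower semicontinuity on the open set $M\setminus C_\sigma$ gives $\limsup_k\int_{C_\sigma}|\nabla f_k|\leq P(U;C_\sigma)$. These integrals are uniformly bounded, so Fatou's lemma completes the proof.
\end{proof}

\section{The main argument}\label{sec:main}
This section is devoted to the comparison theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subset M$ be a bounded set of positive volume and finite perimeter, and let $t>0$. Then $\Omega_t$ has finite perimeter, and for every convex nondecreasing $\phi:[0,\infty)\to[0,\infty)$ we have
\[
\int_{\Omega_t}\phi(h_{\Omega_t})\leq
\int_\Omega\phi\left(\frac{h_\Omega}{1+th_\Omega/n}\right)\left(1+\frac{th_\Omega}{n}\right)^n .
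\]
\end{theorem}

The proof rests on three lemmas. The first one chooses the transport.

\begin{lemma}\label{lem:select}
Let $Y\subset\Omega_t$ be compact. There is a bounded function $\rho\geq0$ on $\Omega$, and a $t$-short coupling $\pi$ of $\rho\,\vol|_\Omega$ with $\vol|_Y$, such that for every $a\geq0$ the sets $E=\{x\in\Omega\,|\,\rho(x)\leq a\}$ and $D=\Omega\setminus E$ satisfy
\begin{equation}\label{eq:separate}
\pi(D\times E_t)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Given $E\subset\Omega$, a compact set $L\subset E_t$ and a measure $\beta\leq\vol|_L$, consider
\begin{equation}\label{eq:spread}
\frac{\mathbf 1_{E\cap B(y,t)}(x)}{|E\cap B(y,t)|}\,d\vol(x)\,d\beta(y).
\end{equation}
This is a $t$-short coupling with second marginal $\beta$. The denominator is positive and lower semicontinuous on $L$, so the first marginal has a bounded density, which vanishes outside $E$.

Let $\mathcal A$ be the set of nonnegative $\rho\in L^2(\Omega)$ for which $\rho\,\vol|_\Omega$ has a $t$-short coupling with $\vol|_Y$. Taking $E=\Omega$ and $\beta=\vol|_Y$ in (\ref{eq:spread}) gives a bounded element $\bar\rho\in\mathcal A$. The set $\mathcal A$ is convex. It is also closed, since the couplings live on a fixed compact set and a weak limit of $t$-short couplings is $t$-short. Let $\rho$ be its element of least norm, and let $\pi$ be a corresponding coupling.

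Suppose that (\ref{eq:separate}) fails. Then $\pi'=\pi|_{D\times L}$ is nonzero for some compact $L\subset E_t$. Let $\pi''$ be given by (\ref{eq:spread}), with $\beta$ the second marginal of $\pi'$. Let $\rho',\rho''$ be the densities of the first marginals of $\pi',\pi''$. The coupling $\pi+\theta(\pi''-\pi')$ shows that $\rho+\theta(\rho''-\rho')\in\mathcal A$ for $0\leq\theta\leq1$. But
\[ \int\rho\rho''\leq a\int\rho''=a\int\rho'<\int\rho\rho', \]
so the norm decreases for small $\theta$. This contradiction proves (\ref{eq:separate}).

To see that $\rho$ is bounded, take $a=\sup\bar\rho$. The coupling which defines $\bar\rho$ sends all of $Y\setminus E_t$ into $D$. So by (\ref{eq:separate})
\[ \int_D\rho\leq|Y\setminus E_t|\leq\int_D\bar\rho\leq a|D| . \]
Since $\rho>a$ on $D$, we must have $|D|=0$.
\end{proof}

Next we look at the end of the transport which lies in $\Omega$.

\begin{lemma}\label{lem:forward}
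With $\rho$ as in Lemma~\ref{lem:select}, put $q=\frac nt(\rho^{1/n}-1)_+$. Then
\[ \int_\Omega\phi(q)\leq\int_\Omega\phi(h_\Omega) \]
for every convex nondecreasing $\phi:[0,\infty)\to[0,\infty)$.
\end{lemma}
\begin{proof}
Fix $\lambda\geq0$, and let $D=\{q>\lambda\}$, $E=\Omega\setminus D$ and $S=\spt E$. We claim that
\begin{equation}\label{eq:washer}
\int_Dq\leq P(\Omega)-P(E).
\end{equation}
Given this, (\ref{eq:legendre}) implies $\int(q-\lambda)_+\leq\int(h_\Omega-\lambda)_+$, and the lemma follows from (\ref{eq:convex}).

To prove the claim we may assume $|D|>0$. Let $\mu_0,\mu_1$ be the marginals of $\pi|_{D\times M}$. Then $\rho_0=\rho>1$ on $D$ and $\rho_1\leq1$, while $\rho_1=0$ on $E_t$ by (\ref{eq:separate}). So Lemma~\ref{lem:short} applies with $g=\rho^{1/n}$. Fix $0<\tau<1$, and put $s=\tau t$ and $\kappa=(1+\tau\sup g)^n$. Note that $j_\tau=(1+sq/n)^n$, and that $j_\tau\leq\kappa\leq\kappa j_\sigma$ for all $\sigma$.

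For almost every $x\in G$ we have $d(S,T_1x)\geq t$. Therefore
\[ d(S,T_\sigma x)\geq t-(1-\sigma)(t+\eps)\geq\sigma t-\eps . \]
Let $C_\sigma=\{y\,|\,d(S,y)\geq\sigma t-\eps\}$. We split $G$ according to whether or not $T_\tau x$ lies in $\Omega$. We bound the first part by (\ref{eq:push}), and the second by Lemma~\ref{lem:cross} with $j=j_\tau$ and $U=\Omega$. This gives
\[
\int_Dj_\tau-\kappa\eps\leq\int_Gj_\tau\leq|\Omega\cap C_\tau|+\kappa(t+\eps)\int_0^\tau P(\Omega;C_\sigma)\,d\sigma .
\]
As $\eps\to0$, the set $C_\sigma$ decreases to $M\setminus E_{\sigma t}$, which misses $S$ when $\sigma>0$. Hence
\[ \int_Dj_\tau\leq|\Omega\setminus E_s|+\kappa s\,P(\Omega;M\setminus S). \]
Almost all of $E$ lies in $S$, so $|\Omega\setminus E_s|=|D|-|D\cap E_s|$. Since $j_\tau\geq1+sq$, we arrive at
\begin{equation}\label{eq:fwd}
\int_Dq+\frac{|D\cap E_s|}{s}\leq\kappa\,P(\Omega;M\setminus S).
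\end{equation}

Now let $\tau\to0$, so that $\kappa\to1$. By (\ref{eq:fwd}) we have $|D\cap S|=0$. So the functions
\[ u_s=\big(1-d(S,\cdot)/s\big)_+\mathbf 1_\Omega \]
converge to $\mathbf 1_E$ in $L^1$. By the product rule their total variation is at most $|D\cap E_s|/s+P(\Omega;E_s)$. Lower semicontinuity then gives
\[ P(E)\leq\liminf_{s\to0}\frac{|D\cap E_s|}s+P(\Omega;S). \]
Together with (\ref{eq:fwd}), this proves (\ref{eq:washer}).
\end{proof}

At the other end of the transport we will meet the functions
\[
\psi_\lambda(x)=\Big(1+\frac{tx}n\Big)^n\Big(\frac{x}{1+tx/n}-\lambda\Big)_+
=\Big(1+\frac{tx}n\Big)^{n-1}\Big(\big(1-\tfrac{t\lambda}n\big)x-\lambda\Big)_+ .
\]
For $0\leq\lambda<n/t$ this is a product of two nonnegative convex nondecreasing functions of $x\geq0$, so it has the same three properties. For $\lambda\geq n/t$ it vanishes.

\begin{lemma}\label{lem:backward}
For every $\lambda\geq0$ and every $F\subset\Omega_t$ of finite perimeter,
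\[ P(\Omega_t)-P(F)-\lambda|\Omega_t\setminus F|\leq\int_\Omega\psi_\lambda(h_\Omega). \]
\end{lemma}
\begin{proof}
Call the right side $I$, and assume that it is finite. Let $Y\subset\Omega_t$ be compact with $|Y|>0$, and let $\rho$ and $q$ be as above. Put $w=q/(1+tq/n)$. Where $\rho>0$ this equals $\frac nt(1-\rho^{-1/n})_+$. By Lemma~\ref{lem:forward},
\begin{equation}\label{eq:I}
\int_\Omega\rho\,(w-\lambda)_+=\int_\Omega\psi_\lambda(q)\leq I .
\end{equation}

We apply Lemma~\ref{lem:short} in the reverse direction, with $\mu_0=\vol|_Y$, $\mu_1=\rho\,\vol|_\Omega$ and $g=\min\{1,(\rho\circ T_1)^{-1/n}\}$. Again fix $0<\tau<1$ and put $s=\tau t$. This time $j_\sigma$ is nonincreasing in $\sigma$, and
\[ j_\tau=\Big(1-\frac sn\,w\circ T_1\Big)^n\geq1-s\,w\circ T_1\geq1-s\lambda-s\,(w-\lambda)_+\circ T_1 . \]
Since $T_1$ pushes $\mu_0$ to $\mu_1$, it follows from (\ref{eq:I}) that
\begin{equation}\label{eq:lower}
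\int_{G\setminus F}j_\tau\geq|Y\setminus F|-\eps-s\lambda|\Omega_t\setminus F|-sI .
\end{equation}

Let $r=d(\spt\Omega,\cdot)$. For almost every $y\in G$ we have $r(T_1y)=0$, so $T_\sigma y$ lies in the closed set $C_\sigma=\{r\leq(1-\sigma)t+\eps\}$. We split $G\setminus F$ according to whether or not $T_\tau y$ lies in $F$. By (\ref{eq:push}), and by Lemma~\ref{lem:cross} with $j=j_\tau$, $\kappa=1$ and $U=F$,
\begin{equation}\label{eq:upper}
\int_{G\setminus F}j_\tau\leq|C_\tau\setminus F|+(t+\eps)\int_0^\tau P(F;C_\sigma)\,d\sigma .
\end{equation}
We combine (\ref{eq:lower}) and (\ref{eq:upper}), let $\eps\to0$, and then let $Y$ exhaust $\Omega_t$. For $\sigma>0$ the sets $C_\sigma$ decrease to subsets of $\Omega_t$, so the result is
\begin{equation}\label{eq:bwd}
\frac{|\{t-s<r<t\}\setminus F|}{s}\leq P(F;\Omega_t)+\lambda|\Omega_t\setminus F|+I .
\end{equation}

Finally let $\chi_s=\min\{1,(t-r)_+/s\}$ and $u_s=\chi_s+(1-\chi_s)\mathbf 1_F$. Then $u_s\to\mathbf 1_{\Omega_t}$ in $L^1$ as $s\to0$, and
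\[ Du_s=(1-\mathbf 1_F)\nabla\chi_s+(1-\chi_s)D\mathbf 1_F . \]
By lower semicontinuity and dominated convergence,
\[ P(\Omega_t)\leq\liminf_{s\to0}\frac{|\{t-s<r<t\}\setminus F|}{s}+P(F;M\setminus\Omega_t). \]
Inserting (\ref{eq:bwd}) gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every compact $Y\subset\Omega_t$, Lemma~\ref{lem:forward} gives
\[ |Y|=\int_\Omega\rho\leq\int_\Omega\Big(1+\frac{tq}n\Big)^n\leq\int_\Omega\Big(1+\frac{th_\Omega}n\Big)^n . \]
Letting $Y$ exhaust $\Omega_t$, we obtain the inequality for $\phi=1$.

Lemma~\ref{lem:backward} with $F=\emptyset$ and $\lambda=n/t$ shows that $P(\Omega_t)\leq n|\Omega_t|/t$, so $h_{\Omega_t}$ is defined. Now take the supremum over $F$ in that lemma, and use (\ref{eq:legendre}) for $\Omega_t$. We get
\[ \int_{\Omega_t}(h_{\Omega_t}-\lambda)_+\leq\int_\Omega\psi_\lambda(h_\Omega)\qquad\text{for all }\lambda\geq0 . \]
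This is the inequality for $\phi(x)=(x-\lambda)_+$, and the general case follows from (\ref{eq:convex}).
\end{proof}

\noindent The case $\lambda=n/t$ shows that we always have
\begin{equation}\label{eq:sup}
h_{\Omega_t}\leq n/t .
\end{equation}
Inequality (\ref{eq:rbm}) is the case $\phi=1$, followed by the triangle inequality in $L^n$.

\section{The case of arbitrary compact sets}\label{sec:mono}
We now return to the problem of Costa and Cover.

\begin{theorem}\label{thm:mono}
If $p\geq n$, then $Q_p(A(t))$ is finite and nonincreasing in $t>0$ for every nonempty compact $A\subset M$. If $1\leq p<n$, this fails already in $\R^n$.
\end{theorem}
\begin{proof}
Fix $s>0$ and let $\Omega=A(s)$, so that $\Omega_t=A(s+t)$. By the coarea formula $A(\delta)$ has finite perimeter for some $0<\delta<s$, and $\Omega=A(\delta)_{s-\delta}$. So $\Omega$ has finite perimeter, and $h=h_\Omega$ is bounded by (\ref{eq:sup}). Put
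\[ a(t)=\int_\Omega\Big(1+\frac{th}n\Big)^n,\qquad b(t)=\int_\Omega h^p\Big(1+\frac{th}n\Big)^{n-p}. \]
Let $p\geq n$. Theorem~\ref{thm:main} with $\phi=1$ and $\phi(x)=x^p$ gives
\[ Q_p(\Omega_t)^p=|\Omega_t|^{\frac pn-1}\int_{\Omega_t}h_{\Omega_t}^p\leq a(t)^{\frac pn-1}b(t). \]
At $t=0$ the right side is $Q_p(\Omega)^p$, so it is enough to show that it is nonincreasing. This is clear if $h=0$. Otherwise write $k=h/(1+th/n)$, and let $\mu=(1+th/n)^n\vol|_\Omega$. Then $a'=\int k\,d\mu$ and $b'=\frac{n-p}n\int k^{p+1}d\mu$, so
\[
\frac d{dt}\log\big(a^{\frac pn-1}b\big)=\frac{p-n}{n}\left(\frac{\int k\,d\mu}{\int d\mu}-\frac{\int k^{p+1}d\mu}{\int k^p\,d\mu}\right)\leq0
\]
by Chebyshev's inequality for the similarly ordered functions $k$ and $k^p$.

For $p<n$ we use the example of a ball and a point from \cite{FM14}. Let $A$ consist of the closed unit ball in $\R^n$ and a point at distance $3$ from its center. For $t<1$ the set $A(t)$ is made of two separate balls, of radii $1+t$ and $t$. With $u=t/(1+t)$, the quantity $Q_p(A(t))^p$ is a constant multiple of
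\[ (1+u^{n-p})(1+u^n)^{\frac pn-1}. \]
Its logarithmic derivative in $u$ is
\[ \frac{n-p}{u}\left(\frac{u^{n-p}}{1+u^{n-p}}-\frac{u^n}{1+u^n}\right), \]
which is positive for $0<u<1$.
\end{proof}

For self-Cheeger sets the variational curvature drops out of the statements.

\begin{cor}\label{cor:cheeger}
Let $\Omega\subset M$ be a bounded self-Cheeger set, and let $h=P(\Omega)/|\Omega|$. Then for all $t>0$
\[
|\Omega_t|\leq\Big(1+\frac{th}n\Big)^n|\Omega|,\qquad
\frac{P(\Omega_t)}{|\Omega_t|^{1-1/n}}\leq\frac{P(\Omega)}{|\Omega|^{1-1/n}} .
\]
\end{cor}
\begin{proof}
The first inequality is Theorem~\ref{thm:main} with $\phi=1$. Taking $\phi(x)=x^n$ and using H\"older's inequality, we get $Q_1(\Omega_t)\leq Q_n(\Omega_t)\leq Q_n(\Omega)=Q_1(\Omega)$.
\end{proof}

\section{The case of smooth domains}\label{sec:smooth}
Let $\nu$ denote the outer unit normal, and $\mathrm{II}$ the second fundamental form of the boundary.

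\begin{theorem}\label{thm:mink}
Every bounded open set $\Omega\subset M$ with smooth nonempty boundary satisfies
\begin{equation}\label{eq:general}
\int_{\partial\Omega}H\leq\frac{n-1}{n}\int_\Omega h_\Omega^2.
\end{equation}
In particular (\ref{eq:mink}) holds if $\Omega$ is self-Cheeger. In that case equality holds if and only if $\Omega$ is isometric to a disjoint union of Euclidean balls of the same radius.
\end{theorem}

We first estimate how much perimeter can be saved by removing a small set.

\begin{lemma}\label{lem:small}
Suppose that $H\leq b$ on $\partial\Omega$, where $b\geq0$, and let $\delta>0$. There is $v>0$ such that
\[ P(\Omega)-P(E)\leq(b+3\delta)|\Omega\setminus E| \]
whenever $E\subset\Omega$ and $|\Omega\setminus E|\leq v$. The same $v$ works for all domains which are sufficiently $C^\infty$-close to $\Omega$.
\end{lemma}
\begin{proof}
Let $z$ be the signed distance to $\partial\Omega$, positive inside. Choose a closed collar on which $z$ is smooth and $-\Delta z<b+\delta$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$, and with $\chi=1$ on $\Omega$ outside a smaller collar. Since $\nabla\chi$ vanishes where $\chi$ does, we have $|\nabla\chi|\leq\delta+C\chi$ for some $C$. The field $N=-(1-\chi)\nabla z$ is smooth on $\overline\Omega$ and equals $\nu$ on the boundary. It satisfies
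\[ |N|\leq1-\chi,\qquad \operatorname{div}N\leq b+\delta+|\nabla\chi| . \]

Let $E\subset\Omega$ have finite perimeter. Put $D=\Omega\setminus E$, $I=\int\chi\,dP(E;\cdot)$ and $J=\int_D|\nabla\chi|$. The divergence theorem on $\Omega$ and on $E$ gives
\begin{equation}\label{eq:IJ}
P(\Omega)-P(E)\leq\int_D\operatorname{div}N-I\leq(b+\delta)|D|+J-I .
\end{equation}
The function $\chi\mathbf 1_D$ has compact support in $\Omega$ and total variation at most $I+J$. So by the H\"older and Sobolev inequalities
\[ J\leq\delta|D|+C\int_D\chi\leq\delta|D|+C'|D|^{1/n}(I+J). \]
If $C'|D|^{1/n}\leq1/2$, then $J\leq2\delta|D|+I$, and (\ref{eq:IJ}) gives the claim. For nearby domains we can keep the same $\chi$ and the same constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mink}]
By Lemma~\ref{lem:small} the right side of (\ref{eq:legendre}) vanishes for $\lambda\geq\max\{b+3\delta,P(\Omega)/v\}$, so $h_\Omega$ is bounded. We expand both sides of Theorem~\ref{thm:main} with $\phi=1$ for small $t$:
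\[\begin{aligned}
|\Omega_t|&=|\Omega|+tP(\Omega)+\frac{t^2}2\int_{\partial\Omega}H+O(t^3),\\
\int_\Omega\Big(1+\frac{th_\Omega}n\Big)^n&=|\Omega|+tP(\Omega)+\frac{n-1}{2n}\,t^2\int_\Omega h_\Omega^2+O(t^3).
\end{aligned}\]
Comparing the quadratic terms proves (\ref{eq:general}). If $\Omega$ is self-Cheeger, then $h_\Omega$ is the constant $h=P(\Omega)/|\Omega|$, and we get (\ref{eq:mink}). Unions of equal balls clearly give equality.

Conversely, suppose that $\Omega$ is self-Cheeger and that equality holds. Differentiating $P(E)\geq h|E|$ along inward variations of $\Omega$ shows that $H\leq h$. Let $f\in C^\infty(\partial\Omega)$, and let $U_\eps$ be the domain bounded by the normal graph of $\eps f$. It need not be self-Cheeger, but we claim that $h_\eps=h_{U_\eps}$ satisfies
\begin{equation}\label{eq:var}
\int_{U_\eps}(h_\eps-h)^2=o(\eps).
\end{equation}

There is a diffeomorphism of $M$ with distortion $1+O(\eps)$ which takes $\Omega$ to $U_\eps$. So $P(E)\geq(h-C|\eps|)|E|$ for all $E\subset U_\eps$, and hence $h_\eps\geq h-C|\eps|$. As the mean of $h_\eps$ is $h+O(\eps)$, this implies $\int|h_\eps-h|=O(\eps)$. It also implies
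\[ P(U_\eps)-P(E)\leq h\,|U_\eps\setminus E|+C'|\eps| . \]
Given $\delta>0$, we use this when $|U_\eps\setminus E|>v$, and Lemma~\ref{lem:small} with $b=h$ otherwise. For small $\eps$ we find that $P(U_\eps)-P(E)\leq(h+3\delta)|U_\eps\setminus E|$ for all $E\subset U_\eps$. By (\ref{eq:legendre}) this means $h_\eps\leq h+3\delta$. Thus $\Vert h_\eps-h\Vert_{L^\infty}\to0$, and (\ref{eq:var}) follows.

Now consider the deficit
\[ \mathcal D(\eps)=\frac{n-1}n\,\frac{P(U_\eps)^2}{|U_\eps|}-\int_{\partial U_\eps}H . \]
We have $\mathcal D(0)=0$, and (\ref{eq:general}) gives $\mathcal D(\eps)\geq-\int(h_\eps-h)^2$. So $\mathcal D'(0)=0$ by (\ref{eq:var}). The first variations of volume, perimeter and total mean curvature are the integrals of $f$, $fH$ and $f(H^2-|\mathrm{II}|^2-\Ric(\nu,\nu))$. Since $f$ is arbitrary,
\[ \frac{n-1}n(2hH-h^2)=H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)\leq\frac{n-2}{n-1}H^2 . \]
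Writing $H=\frac{n-1}nhk$, this becomes
\[ (k-1)\big((n-2)k-n\big)\geq0 . \]
The bound $H\leq h$ says that $k\leq n/(n-1)$, so the second factor is negative and $k\leq1$. But equality in (\ref{eq:mink}) says that the mean of $k$ is $1$. Hence $H=\frac{n-1}nh$ everywhere, and
\[ \int_{\partial\Omega}\frac1H=\frac n{n-1}|\Omega| . \]
Ros~\cite{Ros87} proved that a compact connected manifold $U$ with $\Ric\geq0$ and $H>0$ on its boundary satisfies $\int_{\partial U}1/H\geq\frac n{n-1}|U|$, with equality only for a Euclidean ball. So every component of $\Omega$ is a Euclidean ball, and its radius is $n/h$.
\end{proof}

\section{The case of a convex gauge}\label{sec:gauge}
Let $K\subset\R^n$ be a convex body with the origin in its interior. It need not be symmetric, smooth or strictly convex. Put
\[ \Vert\xi\Vert_*=\max_{v\in K}\langle\xi,v\rangle,\qquad P_K(E)=\int_{\partial^*E}\Vert\nu\Vert_* . \]
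This perimeter is lower semicontinuous, is comparable to $P$, and satisfies (\ref{eq:sub}). So we can use it to define $h_\Omega$ and $Q_p$, and Lemma~\ref{lem:h} holds with the same proof.

\begin{theorem}\label{thm:gauge}
Theorems \ref{thm:main} and \ref{thm:mono} and Corollary~\ref{cor:cheeger} hold in $\R^n$ with $P$ replaced by $P_K$, with $A(t)=A+t\operatorname{int}K$, and with $\Omega_t=\spt\Omega+t\operatorname{int}K$.
\end{theorem}
\begin{proof}
Let $d(x,y)=\inf\{a>0\,|\,y-x\in aK\}$ and $B(y,t)=y-t\operatorname{int}K$. The function $d$ satisfies the triangle inequality, and Lemma~\ref{lem:select} is unchanged. A speed of at most $t+\eps$ now means a velocity in $(t+\eps)K$ in Lemma~\ref{lem:forward}, and a velocity in $-(t+\eps)K$ in Lemma~\ref{lem:backward}. Three points need checking.

First we need Lemma~\ref{lem:short}. We treat $K$, since $-K$ is handled in the same way. Given $\eta>0$, choose a smooth, uniformly convex function $c\geq0$ with $c\leq\eta$ on $tK$ and $c\geq1$ outside $(t+\eps)K$. For instance, mollify a large multiple of the distance to $(t+\eps/2)K$ and add a small multiple of $|v|^2$. Let $T_1$ be the optimal map for the cost $c(y-x)$, and let $T_\sigma=(1-\sigma)\mathrm{id}+\sigma T_1$. The set where $T_1x-x\notin(t+\eps)K$ has $\mu_0$-measure at most $\eta\,\mu_0(\R^n)$. By \cite{GM96} we have $\nabla c(T_1x-x)=\nabla u(x)$ almost everywhere, for a semiconvex function $u$ such that $z\mapsto u(z)+c(T_1x-z)$ is minimal at $z=x$. Hence
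\[ dT_1=(\nabla^2c)^{-1}(\nabla^2c+\nabla^2u) \]
is almost everywhere the product of a positive definite and a positive semidefinite matrix. Its eigenvalues are therefore real and nonnegative, so
\[ (\det dT_\sigma)^{1/n}\geq1-\sigma+\sigma(\det dT_1)^{1/n}. \]
The interpolating measures are absolutely continuous, and they satisfy the Jacobian equation $\rho_0=(\rho_\sigma\circ T_\sigma)\det dT_\sigma$ almost everywhere with respect to $\mu_0$, by \cite[Chapters 8 and 11]{Vil09}. This gives (\ref{eq:interp}), and with it Lemma~\ref{lem:short}.

Second, Lemma~\ref{lem:cross} was used only for mass leaving $\Omega$ with velocity in $(t+\eps)K$, and for mass entering $F$ with velocity in $-(t+\eps)K$. In the first case $f_k$ decreases along the path at a rate at most $(t+\eps)\Vert-\nabla f_k\Vert_*$, and in the second it increases at most at this rate. The mollifications $f_k$ of $\mathbf 1_U$ satisfy $\int\Vert-\nabla f_k\Vert_*\to P_K(U)$. So both estimates hold with $P_K$.

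Third, for any nonempty closed set $S$ we have $\Vert\nabla d(S,\cdot)\Vert_*\leq1$ almost everywhere. So the functions $u_s$ in Lemmas \ref{lem:forward} and \ref{lem:backward} obey the same bounds, with $\int\Vert-Du_s\Vert_*$ in place of the total variation.

The rest of the argument is unchanged. In the example for $p<n$ we take $K$ together with a distant point. The divergence theorem for the field $x/r$ shows that $rK$ is self-Cheeger with $h_{rK}=n/r$, so the computation is the same.
\end{proof}

\end{document}
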